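\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\Om{\Omega}
\def\Ga{\Gamma}
\def\de{\delta}
\def\lam{\lambda}
\def\ep{\varepsilon}
\def\na{\nabla}
\def\pa{\partial}
\def\la{\langle}
\def\ra{\rangle}
\def\W{\mathcal W}
\def\M{\mathcal M}
\def\Lin{\mathcal L}
\def\D{\mathcal D}
\def\B{\mathcal B}
\def\daff{\delta_{\rm aff}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title{Sharp stability of the Gagliardo--Nirenberg trace inequalities for arbitrary norms and of their affine versions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the deficit in the sharp Gagliardo--Nirenberg trace inequality is comparable, from above and from below, to a Bregman distance from the set of optimal functions. This holds for every norm, on every proper convex cone, and for all $a\ge n$ and $1<p<a$. On the half space the constants do not depend on the norm. It follows that the deficit controls the $L^p$ distance between gradients with exponent $2p$ for every norm, which is optimal for polyhedral norms, and with the optimal exponent $\max\{2,p\}$ for the Euclidean norm. We also prove stability with optimal exponent for the affine Gagliardo--Nirenberg trace inequalities. The main tool is mass transportation.
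\end{abstract}

\section{Introduction}

Fix $n\ge2$ and a norm $\|\cdot\|$ on $\R^n$, with dual norm $\|\cdot\|_*$. Points are written $x=(x_1,x')$, and $e=(1,0,\dots,0)$. Given a convex, positively $1$-homogeneous function $\phi:\R^{n-1}\to\R$, put
\[
\Om=\{x_1>\phi(x')\},\qquad \Ga=\pa\Om,\qquad \Lin=\overline\Om\cap(-\overline\Om).
\]
Integrals over $\Ga$ are taken with respect to $dx'$. The half space $\R^n_+$ corresponds to $\phi=0$. For $a\ge n$ and $1<p<a$, let
\[
p'=\frac p{p-1},\quad q=\frac{p(a-1)}{a-p},\quad r=\frac{pa}{a-p},\quad \beta=\frac{a-p}{p-1},\quad \theta=\frac{\beta}{\beta+a-n}.
\]
We write $\|f\|_s$ for the norm of $L^s(\Om)$, and $\|\na f\|_p^p=\int_\Om\|\na f\|_*^p$. Let $\W$ be the space of functions with $\|\na f\|_p<\infty$ that lie in $L^q(\Om)$ if $a>n$, and in $L^r(\Om)$ if $a=n$. When $a=n$, all terms with the factor $a-n$ or the exponent $1-\theta$ are omitted. The sharp Gagliardo--Nirenberg trace inequality reads
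\begin{equation}\label{GN}
\Big(\int_\Ga|f|^q\Big)^{1/q}\le D\,\|\na f\|_p^{\theta}\,\|f\|_q^{1-\theta},\qquad f\in\W,
\end{equation}
where $D$ is the constant that gives equality for $h(x)=\|x+e\|^{-\beta}$. Equality then holds on all of
\[
\M=\big\{c\,\|x+te+\ell\|^{-\beta}:\ c\ne0,\ t>0,\ \ell\in\Lin\big\}.
\]

For $p<n$, inequality \eqref{GN} is due to Bolley, Cordero-Erausquin, Fujita, Gentil and Guillin \cite{BCFGG} on $\R^n_+$, and to Zugmeyer \cite{Zug} on cones. The case $a=n$ on $\R^n_+$ is Nazaret's Sobolev trace inequality \cite{Naz}, whose optimal functions were classified by Maggi and Neumayer \cite{MN}. Nguyen \cite{Ng} proved \eqref{GN} on $\R^n_+$ by the transportation method of \cite{CNV,Naz}, and showed that $\M$ contains all nonzero optimal functions. Zhou, Zhang and Zou \cite{ZZZ} recently extended this classification to cones.

Quantitative results seem to be available only for $a=n$, $\Om=\R^n_+$ and the Euclidean norm. Ho \cite{Ho} treated $p=2$ by the method of Bianchi and Egnell \cite{BE}. Ma, Zhang and Zhou \cite{MZZ} obtained the optimal exponent $\max\{2,p\}$ for $n\ge3$ and $1<p<n$, following the work of Figalli and Zhang \cite{FZ} on the Sobolev inequality. These proofs rest on the spectrum of a linearized operator, and for a general norm such an operator need not exist.

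In this paper we determine the size of the deficit
\[
\de(f)=1-\frac{\int_\Ga|f|^q}{\big(D\|\na f\|_p^{\theta}\|f\|_q^{1-\theta}\big)^q},\qquad f\in\W\setminus\{0\},
\]
in the whole generality of \eqref{GN}. Let $\Phi(\xi)=\|\xi\|_*^p/p$. For $v=c\|x+y\|^{-\beta}\in\M$, the vector
\[
\sigma_v=-|c\beta|^{p-2}c\beta\,\|x+y\|^{-a}(x+y)
\]
is a subgradient of $\Phi$ at $\na v(x)$ for a.e.\ $x$. Define the nonnegative quantities
\begin{gather*}
\B(f,v)=\int_\Om\big(\Phi(\na f)-\Phi(\na v)-\sigma_v\cdot\na(f-v)\big),\\
b(s,t)=|s|^q-|t|^q-q|t|^{q-2}t(s-t),\\
\rho(f,v)=\frac{\B(f,v)}{\|\na f\|_p^p}+(a-n)\frac{\int_\Om b(f,v)}{\|f\|_q^q},\qquad \rho(f)=\inf_{v\in\M}\rho(f,v).
\end{gather*}

\begin{theorem}\label{T1}
Let $a\ge n\ge 2$ and $1<p<a$. For every norm and every cone $\Om$ as above,
\begin{equation}\label{main}
c\,\rho(f)\le\de(f)\le C\rho(f),\qquad f\in\W\setminus\{0\}.
\end{equation}
The constants $c,C>0$ depend only on $n,p,a,\Om$ and a number $K_0$ such that $K_0^{-1}|x|\le\|x\|\le K_0|x|$. If $\Om=\R^n_+$, they depend only on $n,p,a$.
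\end{theorem}

Since \eqref{main} is two-sided, the remainder $\rho$ cannot be improved except for the value of the constant. Our second result concerns the gradient distance
\[
d(f)=\inf_{v\in\M}\frac{\|\na(f-v)\|_p}{\|\na f\|_p}.
\]

\begin{theorem}\label{T2}
Under the assumptions of Theorem \ref{T1}, and with the same dependence of the constants, the following hold.
\begin{enumerate}
\item[(i)] For every norm, $\de(f)\ge c\,d(f)^{2p}$. If $\Om=\R^n_+$ and the unit ball is a polytope, the exponent $2p$ cannot be lowered.
\item[(ii)] Suppose that $1-\|\frac{\xi+\eta}2\|_*\ge\kappa\|\xi-\eta\|_*^s$ whenever $\|\xi\|_*=\|\eta\|_*=1$, for some $s\ge2$ and $\kappa>0$. Then $\de(f)\ge c\,d(f)^{\max\{s,p\}}$, where $c$ also depends on $s,\kappa$. For the Euclidean norm the exponent is $\max\{2,p\}$, and it cannot be lowered.
\end{enumerate}
\end{theorem}

Part (ii) contains the stability theorems of \cite{Ho,MZZ}. Part (i) contains the classifications of \cite{Ng,ZZZ}. Indeed, $d(f)=0$ implies $f\in\M$, because a sequence in $\M$ with bounded $\|\na v\|_p$ whose parameters leave every compact set has a subsequence with $\na v\to0$ a.e.

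We recall the facts about mass transportation that we need \cite{Br,McC95,McC97}. Let $F,G$ be positive densities on $\Om$ with the same finite mass. There is a convex function $\varphi$ on $\Om$ whose gradient $T$, the Brenier map, pushes $F\,dx$ forward to $G\,dx$. In particular $T\in\overline\Om$ a.e. The distributional Hessian of $\varphi$ is a positive semidefinite measure $M\,dx+M^{\rm s}$, with $M^{\rm s}$ singular, and
\begin{equation}\label{MA}
F=G(T)\det M\quad\text{a.e.}
\end{equation}

The transportation proof of \eqref{GN} leaves a remainder which measures the distance of $M$ from a multiple of the identity. It was used in \cite{Ng,ZZZ} for the equality cases. The idea of extracting stability from such a remainder goes back to Figalli, Maggi and Pratelli \cite{FMP}. The difficulty here is that the remainder carries the weight $|f|^q$, which may vanish. We therefore replace $f$ by the solution of a Neumann problem with datum $|f|^{q-1}$, a duality step in the spirit of Carlen \cite{Car}. The new function has almost the same trace and is bounded below by a fixed profile. A Korn type inequality then shows that its Brenier map is almost a homothety. The passage from there to $\rho$ uses only derivatives along the rays issuing from $-e$, and in these directions $\Phi$ is nondegenerate for every norm.

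We next turn to the affine inequalities. Let $n\ge3$, $k=n-1$ and $\Om=\R^n_+$. Let $du$ be the uniform probability measure on $S^{k-1}$, and $\alpha_p=\int|u_1|^pdu$. For $u\in\R^k$ put $\|u\|_f=\|u\cdot\na'f\|_{L^p(\Om)}$, where $\na'$ is the gradient in $x'$. With $\gamma=1-\frac{n-1}{p'(a-1)}$, define
\begin{gather*}
\mathcal E_p(f)=\alpha_p^{-1/p}\Big(\int_{S^{k-1}}\|u\|_f^{-k}du\Big)^{-1/k},\qquad
\mathcal N_p(f)=\min_{u\in\R^k}\|\pa_1f+u\cdot\na'f\|_{L^p(\Om)},\\
\mathcal A_p(f)^p=\Big(\frac{\mathcal E_p(f)^p}{1-\gamma}\Big)^{1-\gamma}\Big(\frac{\mathcal N_p(f)^p}{\gamma}\Big)^{\gamma}.
\end{gather*}
Let $\de_0,\rho_0,d_0$ be the quantities $\de,\rho,d$ for the norm $\|x\|_0=(|x_1|^{p'}+|x'|^{p'})^{1/p'}$. Let $\daff(f)$ be obtained from $\de_0(f)$ by replacing $\|\na f\|_p$ with $\mathcal A_p(f)$. For $p<n$, Nguyen \cite{Ng} proved that $\daff\ge0$ and found the equality cases, strengthening a result of De N\'apoli, Haddad, Jim\'enez and Montenegro \cite{DHJM}. Sharp stability for the affine Sobolev inequality on $\R^n$ was recently proved by Fan, Li and Zhang \cite{FLZ} and, for $p\ge2$, by Frank, Li and Yang \cite{FLY}. We know of no such result for traces. Below, $L$ runs over the linear maps with $L(\R^n_+)=\R^n_+$.

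\begin{theorem}\label{T3}
Let $a\ge n\ge3$ and $1<p<a$. For $f\in\W\setminus\{0\}$,
\begin{equation}\label{aff}
\daff(f)\le\inf_L\de_0(f\circ L)\le C\,\daff(f).
\end{equation}
Consequently $\daff(f)$ is comparable to $\inf_L\rho_0(f\circ L)$, and
\[
\daff(f)\ge c\,\inf_Ld_0(f\circ L)^{\max\{2,p\}}.
\]
The constants depend only on $n,p,a$, and the exponent cannot be lowered.
\end{theorem}

Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections 2, 3 and 4 respectively. Inequality \eqref{GN} itself, including the range $p\ge n$, is obtained along the way.

\section{Proof of Theorem \ref{T1}}

We write $X\asymp Y$ for $cY\le X\le CY$. Set $\la x\ra=1+|x|$, $\hat x=x+e$ and $m=\beta q$. Then
\[
m=p'(a-1)=(\beta+1)p=\beta+a>n,\qquad \beta r=m+p',\qquad (q-1)p'=r,\qquad \frac qr=1-\frac1a.
\]
Fix $c_0\in(0,\frac12]$ with $B(e,2c_0)\subset\Om$. Then $|\hat x|\ge2c_0$ on $\Om$, so $h\asymp\la x\ra^{-\beta}$. On $\Ga$ let $\nu=(1,-\na\phi)$. The divergence theorem reads $\int_\Om\dv Z=-\int_\Ga Z\cdot\nu$, and
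\[
e\cdot\nu=1,\qquad x\cdot\nu(x)=0,\qquad y\cdot\nu\ge0\ \text{ for }y\in\overline\Om.
\]

The map $(t,x')\mapsto(t+\phi(x'),x')$ is a bi-Lipschitz, volume preserving map of $\R^n_+$ onto $\Om$; we say that it flattens $\Om$. By flattening and reflection, the following standard facts carry over from $\R^n$. With the norm $\|\na f\|_p+(a-n)\|f\|_q$, the space $\W$ is a reflexive Banach space embedded in $L^r(\Om)$, and Lipschitz functions with bounded support are dense in it. Integration in $x_1$ gives
\begin{equation}\label{easy}
\int_\Ga|f|^q\le C\|\na f\|_p\|f\|_r^{q-1}.
\end{equation}

We make two reductions. First, if $\Om=\R^n_+$, then $\de$ and $\rho$ are unchanged when $f$ and the norm are composed with the same linear map preserving $\Om$. By John's theorem we may thus take $K_0=\sqrt n$, which gives the last assertion of Theorem \ref{T1}. Second, we have
\[
\B(f,v)=\int_\Om\Big(\Phi(\na f)+\frac1{p'}\|\sigma_v\|^{p'}-\sigma_v\cdot\na f\Big).
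\]
Hence a relative change of size $\ep$ in the norm, with the parameters of $v$ fixed, changes $\rho(f,v)$ by at most $C\ep(1+\rho(f,v))$. The deficit is also continuous in the norm. So in this section we may assume that $\Phi$ is $C^1$ and strictly convex. No constant will depend on this assumption.

Let $A=\int_\Om h^q$. Since $\|\na h\|_*^p=\beta^ph^q$ and $\dv(h^q\hat x)=(n-m)h^q$, we have $\|\na h\|_p^p=\beta^pA$ and $S:=\int_\Ga h^q=(m-n)A$. Put $U=\|\na f\|_p/\|\na h\|_p$, $V=\|f\|_q/\|h\|_q$, and
\begin{gather*}
\mathcal I(f)=\beta AU^q+(a-n)\|f\|_q^q=S\big(\theta U^q+(1-\theta)V^q\big),\qquad \D(f)=\mathcal I(f)-\int_\Ga|f|^q,\\
\mathcal F(f)=q\beta^{1-p}\int_\Om\Phi(\na f)+(a-n)\|f\|_q^q-\int_\Ga|f|^q-A.
\end{gather*}
Then $\mathcal F(h)=0$ and
\begin{equation}\label{DF}
\D(f)-\mathcal F(f)=A\big(\beta U^q-(\beta+1)U^p+1\big)\ge0,
\end{equation}
and the right side vanishes to second order at $U=1$. The field $\sigma_h=-\beta^{p-1}h^{q-1}\hat x$ satisfies $\dv\sigma_h=\beta^{p-1}(a-n)h^{q-1}$ in $\Om$ and $\sigma_h\cdot\nu=-\beta^{p-1}h^{q-1}$ on $\Ga$. So the linear terms cancel when $\mathcal F$ is expanded at $h$, and
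\begin{equation}\label{id}
\mathcal R(f):=q\beta^{1-p}\B(f,h)+(a-n)\int_\Om b(f,h)=\mathcal F(f)+\int_\Ga b(f,h).
\end{equation}
Both $\de$ and $\rho$ are invariant under multiplication by constants, dilations and translations along $\Lin$. Using the first two, we can always arrange that $U=1$ and, if $a>n$, that $V=1$. In that case $\D(f)=S\de(f)$.

\begin{proof}[Proof of the upper bound in \eqref{main}]
Since $\de\le1$, by invariance it suffices to prove $\de(f)\le C\rho(f,h)$ when $\rho(f,h)$ is small. Let $G(s)=|s|^p/p+1/p'-s$. H\"older's inequality gives $\B(f,h)\ge\beta^pA\,G(U)$ and $\int_\Om b(f,h)\ge A\,b(V,1)$. Hence
\begin{equation}\label{UV}
U\asymp1,\qquad V\asymp1\ \text{ if }a>n,\qquad (U-1)^2\le C\rho(f,h).
\end{equation}
By the arithmetic--geometric mean inequality, \eqref{DF} and \eqref{id},
\[
SU^{\theta q}V^{(1-\theta)q}\de(f)\le\D(f)\le\mathcal R(f)+C(U-1)^2\le C\rho(f,h).\qedhere
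\]
\end{proof}

By \eqref{id}, the lower bound amounts to controlling $\int_\Ga b(f,h)$. We start from the transportation inequality of \cite{Ng,ZZZ}, keeping its boundary term. Call $g$ \emph{tame} if it is locally Lipschitz on $\overline\Om$ and satisfies $g\asymp\la x\ra^{-\beta}$ and $|\na g|\le C\la x\ra^{-\beta-1}$, with constants that may depend on $g$. For $\eta\in C_c^\infty(B(e,c_0))$ and a distribution $u$ on $\Om$, let
\[
P^\eta_su(x)=\int\eta(y)\,u(x+sy)\,dy,\qquad x\in\overline\Om,\ s>0.
\]
Fix such a function $\chi\ge0$, radial about $e$ and with integral one. Write $P_s=P_s^\chi$ and $T_s=P_sT$. Finally, for $M\ge0$ let $J=(\det M)^{1/n}$ and
\begin{equation}\label{Psi}
\Psi(M)=\tr M+a-n-a(\det M)^{1/a}=(\tr M-nJ)+(nJ+a-n-aJ^{n/a}).
\end{equation}
Both brackets are nonnegative.

\begin{lemma}\label{L1}
Let $g$ be tame, with $\|g\|_r=\|h\|_r$ and $g\ge\kappa\la x-z\ra^{-\beta}$ for some $z\in\Ga$ and $\kappa>0$. Let $T$ be the Brenier map from $g^rdx$ to $h^rdx$. Then $|T(x)|\le C_\kappa\la x-z\ra$ a.e., and
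\begin{equation}\label{transport}
\int_\Om g^q\Psi(M)\,dx+\int_\Om g^q\,d(\tr M^{\rm s})+\limsup_{\tau\to0}\int_\Ga g^q\,T_\tau\cdot\nu\le\D(g).
\end{equation}
The three terms on the left are nonnegative.
\end{lemma}

\begin{proof}
Take $x$ with $0\ne T(x)\in\overline\Om$, and put $\omega=T(x)/|T(x)|$ and $R=\la x-z\ra$. The points $\tilde x=x+R(4\omega+y)$ with $y\in B(e,c_0)$ lie in $\Om$. They satisfy $\omega\cdot(\tilde x-x)\ge2R$ and $|\tilde x-x|\le6R$. By monotonicity of $T$, we get $|T(\tilde x)|\ge|T(x)|/3$. Comparing masses,
\[
c\kappa^rR^{n-\beta r}\le\int_{\Om\cap\{|y|\ge|T(x)|/3\}}h^r\le C|T(x)|^{n-\beta r},
\]
which proves the growth bound.

The field $T_\tau$ is smooth on $\overline\Om$ and takes values in $\overline\Om$, so $T_\tau\cdot\nu\ge0$. The flux of $g^q(T_\tau+e)$ through a large sphere of radius $R$ is $O(R^{n-m})$. Therefore
\[
\int_\Om g^q\dv T_\tau+\int_\Ga g^qT_\tau\cdot\nu=-\int_\Ga g^q-q\int_\Om g^{q-1}\na g\cdot(T_\tau+e).
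\]
As $\tau\to0$, the right side converges by dominated convergence. The nonnegative measures $\dv T_\tau\,dx$ converge weakly in $\Om$ to $\Delta\varphi$, so the lower limit of the first term is at least $\int_\Om g^q\,d\Delta\varphi$. By Young's inequality,
\[
-qg^{q-1}\na g\cdot(T+e)\le q\beta^{1-p}\Phi(\na g)+(a-1)g^r\|T+e\|^{p'}.
\]
The push-forward property and \eqref{MA} give
\[
\int_\Om g^r\|T+e\|^{p'}=A,\qquad \int_\Om g^q(\det M)^{1/a}=\int_\Om g^rh(T)^{-r/a}=A.
\]
So the left side of \eqref{transport} is at most $\mathcal F(g)$, and $\mathcal F(g)\le\D(g)$ by \eqref{DF}.
\end{proof}

Tame functions are dense among the nonnegative elements of $\W$. Since $\D$ is homogeneous and $\D(f)=\D(|f|)$, it follows that $\D\ge0$ on $\W$. This proves \eqref{GN}.

The next lemma is a Korn type inequality with mixed growth. Its proof uses an integral representation of the kind introduced by Reshetnyak \cite{Re}. Let $M^\circ=M-\frac1n(\tr M)I$, let $\Om_R=\Om\cap B(z,R)$, and define the measure
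\[
\mu=\min\{|M^\circ|,|M^\circ|^2\}\,dx+\tr M^{\rm s}.
\]

\begin{lemma}\label{L2}
Let $\varphi$ be convex on $\Om$, let $z\in\Ga$ and $R>0$, and put $\ep=R^{-n}\mu(\Om_{3R})$. There are $\lam\in\R$ and $w\in\R^n$ such that
\begin{equation}\label{korn}
R^{-n}\int_{\Om_R}\min\big\{1,\,|M-\lam I|^2+R^{-2}|T-\lam(x-z)-w|^2\big\}\le C\ep.
\end{equation}
If $R=1$ and $\ep\le1$, then also
\begin{equation}\label{kornb}
\limsup_{\tau\to0}\int_{\Ga\cap B(z,1)}|T_\tau-\lam(x-z)-w|\le C\sqrt\ep.
\end{equation}
\end{lemma}

\begin{proof}
By scaling we take $R=1$, and we may assume $\ep\le1$. For $x\in\overline{\Om_1}$ and $s\le1$, the operators $P_s^\eta$ only involve $\Om_3$. There we write $D^2\varphi=F+uI$, with $u=\Delta\varphi/n$, and we extend the traceless part $F$ by zero. We can split $F=F_1+F_2$, where $F_1$ is a measure of total variation at most $C\ep$ and $\|F_2\|_{L^2}^2\le\ep$. In particular $|F|(\Om_3)\le C\sqrt\ep$.

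From $\dv D^2\varphi=\na\Delta\varphi$ we get $\dv F=(n-1)\na u$. Thus
\begin{equation}\label{swap}
P_s^{\pa_i\eta}u=\frac1{n-1}\sum_jP_s^{\pa_j\eta}F_{ij}.
\end{equation}
It follows that $|\na P_1u|\le C\sqrt\ep$ on $\overline{\Om_1}$, and we set $\lam=P_1u(z)$. Since $s\,\pa_sP_su=-P_s^{\dv(y\chi)}u$, formula \eqref{swap} also gives
\begin{equation}\label{CZ}
P_\tau u-P_1u=\frac1{n-1}\sum_{i,j}\int_\tau^1P_s^{\pa_j(y_i\chi)}F_{ij}\,\frac{ds}s.
\end{equation}
The functions $\pa_j(y_i\chi)$ are smooth, compactly supported and of mean zero. So the right side is a Calder\'on--Zygmund convolution operator applied to $F$, with bounds independent of $\tau$. Such an operator is bounded on $L^2$ and maps finite measures to $L^{1,\infty}$ \cite[Ch.~II]{St}. As $\int\min\{1,v^2\}\le2\|v\|_{L^{1,\infty}}$, we obtain
\[
\int_{\Om_1}\min\{1,|P_\tau u-P_1u|^2\}\le C\ep.
\]
Now $P_\tau u\to\frac1n\tr M$ a.e., so Fatou's lemma proves the part of \eqref{korn} that concerns $M$.

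Next let $H_s=T_s-s(P_su)e$. By radial symmetry, $\chi(y)(y-e)=\na\chi_1(y)$ for some $\chi_1\in C_c^\infty(B(e,c_0))$. Hence
\[
\pa_sH_s=\int\chi(y)F(x+sy)y\,dy+P_s^{\na\chi_1}u-s(\pa_sP_su)e.
\]
By \eqref{swap}, each term is at most $Cs^{-n}|F|(B(x+se,c_0s))$ in size. Put
\[
Q(x)=\int_0^1s^{-n}|F|\big(B(x+se,c_0s)\big)\,ds.
\]
Then $|H_\tau-H_1|\le CQ$, and $\tau|P_\tau u-P_1u|\le CQ$ by \eqref{CZ}. Moreover, on the convex set $\overline{\Om_1}$,
\[
DH_1=P_1F+(P_1u)I-e\otimes\na P_1u=\lam I+O(\sqrt\ep).
\]
With $w=H_1(z)$, we conclude that
\begin{equation}\label{point}
|T_\tau-\lam(x-z)-w|\le C(Q+\sqrt\ep)+\tau|P_1u|\quad\text{on }\overline{\Om_1}.
\end{equation}
The function $Q$ is the convolution of $|F|$ with an integrable kernel. The splitting of $F$ therefore gives $\int\min\{1,Q^2\}\le C\ep$, and \eqref{korn} follows as $\tau\to0$.

Finally, suppose $x\in\Ga$ and $y\in B(x+se,c_0s)$. Then $c_0s\le\dist(y,\Ga)\le|y-x|\le2s$. For fixed $y$, this confines $s$ to an interval of bounded logarithmic length, and $x'$ to a set of measure $Cs^{n-1}$. By Fubini's theorem, $\int_\Ga Q\le C|F|(\Om_3)$. Together with \eqref{point}, this gives \eqref{kornb}.
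\end{proof}

We can now treat functions that have a lower bound.

\begin{proposition}\label{P}
Let $\kappa>0$ and $z\in\Ga$. Let $g\in\W$ satisfy
\[
g\ge\kappa\la x-z\ra^{-\beta},\qquad \|g\|_r=\|h\|_r,\qquad \|\na g\|_p\le1/\kappa.
\]
If $\D(g)<\ep_0$, then $\int_\Ga b(g,\tilde h)\le C\D(g)$ for some $\tilde h(x)=\lam^{n/r}h(\lam x+\ell)$ with $\ell\in\Lin$ and $\lam>0$, where $\lam=1$ if $a>n$. The constants $\ep_0,C>0$ may depend on $\kappa$, but not on $z$.
\end{proposition}

\begin{proof}
After a translation along $\Lin$ we may assume $z\perp\Lin$. We shall prove the estimate for tame $g$, with $\lam\asymp1$ and $|\ell|\le C$. The general case then follows by approximating $g-\kappa\la x-z\ra^{-\beta}$ with nonnegative Lipschitz functions of bounded support, renormalizing, and passing to a subsequence. Fix $\ep$ with $\D(g)<\ep\le\ep_0$, and let $T$ be as in Lemma \ref{L1}.

\emph{Step 1: $T$ is close to a homothety.} By \eqref{MA} and the growth bound,
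\[
g^q=h(T)^qJ^{n(a-1)/a}\ge c\la x-z\ra^{-m}J^{n(a-1)/a}.
\]
Here $n(a-1)/a\ge1$. Combined with the lower bound on $g$, this gives $g^q\ge c\la x-z\ra^{-m}\max\{1,J\}$.

Let $\lam_\pm$ be the extreme eigenvalues of $M$. Replacing both by their geometric mean and applying the arithmetic--geometric mean inequality, we get $\tr M-nJ\ge(\sqrt{\lam_+}-\sqrt{\lam_-})^2$. Thus $|M^\circ|^2\le C\Psi\tr M\le C\Psi(\Psi+nJ)$, and so
\[
\min\{|M^\circ|,|M^\circ|^2\}\le C\max\{1,J\}\,\Psi(M).
\]
Now \eqref{transport} yields $\int_\Om\la x-z\ra^{-m}d\mu\le C\ep$.

Apply Lemma \ref{L2} with $R=2^j$, $j\ge0$, and call the resulting quantities $\ep_j,\lam_j,w_j$. The last estimate implies $\sum_j2^{j(n-m)}\ep_j\le C\ep$. We compare \eqref{korn} at consecutive scales, using $|\Om_R|\asymp R^n$, and sum. This gives
\[
\min\big\{1,|\lam_j-\lam_0|+2^{-j}|w_j-w_0|\big\}^2\le C\Big(\sum_{i\le j}\sqrt{\ep_i}\Big)^2\le C\sum_{i\le j}2^{(j-i)(m-n)/2}\ep_i.
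\]
Multiply by $2^{j(n-m)}$ and sum over $j$. With $\lam=\lam_0$ and $w=w_0$, we obtain
\begin{equation}\label{glob}
\int_\Om\la x-z\ra^{-m}\min\Big\{1,\,|M-\lam I|^2+\frac{|T-\lam(x-z)-w|^2}{\la x-z\ra^2}\Big\}\le C\ep.
\end{equation}

By Chebyshev's inequality there is a point of $\Om_1$ at which \eqref{MA} holds, $|T|\le C$, $g\asymp1$, $\Psi(M)\le C\ep$, and the minimum in \eqref{glob} is at most $C\ep$. There $\det M\asymp1$. For small $\ep_0$ it follows that $\lam\asymp1$ and $|w|\le C$. If $a>n$, the second bracket in \eqref{Psi} shows that $|J-1|\le C\sqrt\ep$ at this point. Hence $|\lam-1|\le C\sqrt\ep$.

\emph{Step 2: the homothety almost preserves $\Om$.} By compactness, there is $c_1>0$ such that $\dist(-\omega,\overline\Om)\ge c_1$ for all unit vectors $\omega\in\overline\Om\cap\Lin^\perp$. Suppose that $|z|\ge R$, and let $\omega=z/|z|$. The ball $B(z-R\omega+e,c_0)$ lies in $\Om$. If $\ep_0$ is small in terms of $R$, then by \eqref{glob} this ball contains a point where $T\in\overline\Om$ and $|T-\lam(x-z)-w|\le1$. At that point $|T+\lam R\omega|\le C$, with $C$ independent of $R$. So $c_1\lam R\le C$. Choosing first $R$ and then $\ep_0$, we conclude that $|z|\le C$.

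Thus $g\ge c\la x\ra^{-\beta}$, and we may repeat Step 1 with $z=0$. Since $x\cdot\nu=0$, estimates \eqref{transport} and \eqref{kornb} give
\[
\int_{\Ga\cap B(0,1)}|w\cdot\nu|\le C\sqrt\ep.
\]
The left side is a seminorm in $w$ with kernel $\Lin$. Hence $|w-\ell|\le C\sqrt\ep$ for some $\ell\in\Lin$. In \eqref{glob} we may therefore replace $w$ by $\ell$, and also $\lam$ by $1$ if $a>n$.

We have $|\na\log h|\le C\la x\ra^{-1}$ on $\Om$. So wherever the minimum in \eqref{glob} is below a small constant, \eqref{MA} gives
\[
|\log(g/\tilde h)|\le C\big(|M-\lam I|+\la x\ra^{-1}|T-\lam x-\ell|\big).
\]
The substitution $f\mapsto\lam^{n/r}f(\lam\,\cdot+\ell)$ preserves $\D$, $\|f\|_r$, $\|\na f\|_p$ and $\int_\Ga b$. We may thus assume $\tilde h=h$, and we have shown that
\begin{equation}\label{zeta}
\int_\Om h^q\zeta\le C\ep,\qquad\text{where }\ \zeta=\min\{1,(y-1)^2\},\quad y=g/h.
\end{equation}

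\emph{Step 3: passage to the boundary.} Let $\mathfrak b$ be the integrand of $\B(g,h)$, and put $s=-\hat x\cdot\na g/(\beta h)$. Since $\|\na g\|_*\ge\beta h|s|/\|\hat x\|$, we have $\mathfrak b\ge\beta^ph^qG(s)$. Also $\hat x\cdot\na y=\beta(y-s)$, and therefore
\[
|\hat x\cdot\na\zeta|\le C\zeta+C\sqrt\zeta\,|s-1|\le\eta\,G(s)+C_\eta\zeta\qquad\text{for every }\eta>0.
\]
The last inequality holds because $\zeta\le1$, $G$ is superlinear at infinity, and $G(s)\asymp(s-1)^2$ on bounded sets. The divergence theorem for $h^q\zeta\hat x$ now gives
\begin{equation}\label{small}
\int_\Ga h^q\zeta=\int_\Om h^q\big((m-n)\zeta-\hat x\cdot\na\zeta\big)\le C\eta\,\mathcal R(g)+C_\eta\ep.
\end{equation}

Let $g_1=(g-2h)_+$. Then $b(g,h)\le C(h^q\zeta+g_1^q)$. On $\{g>2h\}$ we have $\zeta=1$, $\|\na g_1\|_*^p\le C(\mathfrak b+h^q)$ and $g_1^q\le Cb(g,h)$. So \eqref{GN} and \eqref{zeta} imply
\[
\int_\Ga g_1^q\le C(\mathcal R(g)+\ep)^{1+\theta(q/p-1)}.
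\]
On the other hand, $\|g\|_r=\|h\|_r$, so that
\[
\|g_1\|_r^r\le\int_\Om(g^r-h^r)_+=\int_\Om(h^r-g^r)_+\le C\int_\Om h^q\sqrt\zeta\le C\sqrt\ep.
\]
By \eqref{easy}, $\int_\Ga g_1^q\le C\ep^{1/(2p')}$. A geometric mean of the two bounds gives $\int_\Ga g_1^q\le C\ep^{c}(\mathcal R(g)+\ep)$. Together with \eqref{small},
\[
\int_\Ga b(g,h)\le C(\eta+\ep^c)\,\mathcal R(g)+C_\eta\ep.
\]
By \eqref{DF} and \eqref{id}, $\mathcal R(g)\le\ep+\int_\Ga b(g,h)$. Taking $\eta$ and $\ep_0$ small, we obtain $\int_\Ga b(g,h)\le C\ep$.
\end{proof}

It remains to produce the lower bound. We shall use the elementary equivalence
\begin{equation}\label{metric}
b(s,t)\asymp\big(|s|^{q/2}\operatorname{sgn}s-|t|^{q/2}\operatorname{sgn}t\big)^2.
\end{equation}

\begin{lemma}\label{L3}
Let $f\ge0$ satisfy $U=1$, and $V=1$ if $a>n$. If $\de(f)$ is small enough, there is $g\in\W$ with $\|\na g\|_p\asymp\|g\|_r\asymp1$ and
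\begin{equation}\label{dual}
\D(g)+\int_\Ga b(g,f)\le\D(f).
\end{equation}
Moreover $g\ge c\la x-z\ra^{-\beta}$ for some $z\in\Ga$. If $a=n$, this holds after applying one dilation $u\mapsto\lam^{n/r}u(\lam\,\cdot)$ to both $f$ and $g$.
\end{lemma}

\begin{proof}
Let $g$ minimize the convex, continuous and coercive functional $\mathcal I(g)-q\int_\Ga f^{q-1}g$ on $\W$. Replacing $g$ by $|g|$, we may assume $g\ge0$. Comparison with $f$ gives exactly \eqref{dual}. By \eqref{metric} we then have $\int_\Ga g^q\asymp1$, and hence $\mathcal I(g)\le C$. So $g$ is bounded in $\W$, and \eqref{easy} gives $\|\na g\|_p\asymp\|g\|_r\asymp1$. The Euler--Lagrange equation implies that, for some $\kappa_1\asymp1$,
\begin{equation}\label{super}
\kappa_1\int_\Om\na\Phi(\na g)\cdot\na\psi+(a-n)\int_\Om g^{q-1}\psi\ge0\qquad\text{for all }0\le\psi\in\W.
\end{equation}

\emph{Step 1: concentration.} We work in flattened coordinates. If $a>n$, then \eqref{easy} gives $\int_\Ga\min\{g,t\}^q\le Ct^{(r-q)/p'}$. So there is $t_0\asymp1$ with
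\begin{equation}\label{levels}
\sum_{t\in2^{\mathbb Z},\ t\ge t_0}t^q\,|\{g>2t\}\cap\Ga|\ge c.
\end{equation}
If $a=n$, this holds with $t_0=0$. For each such $t$, let $s=t^{-r/a}$, so that $s^{p-1}=t^{p-q}$. Tile the slab of height $s$ by cubes $Q=(0,s)\times Q'$, and put $g_t=\min\{(g-t)_+,t\}$.

Suppose that $|\{g>t\}\cap Q|\le\eta|Q|$, with $\eta\le\frac12$. The Sobolev--Poincar\'e and H\"older inequalities give $\|g_t\|_{L^p(Q)}\le C\eta^{1/(np)}s\|\na g_t\|_{L^p(Q)}$. Since $\int_{Q'}g_t^p\le\int_Q(s^{-1}g_t^p+pg_t^{p-1}|\na g_t|)$, we get
\[
t^q|\{g>2t\}\cap Q'|\le C\eta^{1/(np')}\int_{Q\cap\{t<g<2t\}}|\na g|^p.
\]
For a small fixed $\eta$, this cannot hold for all $t$ and $Q$, by \eqref{levels}. Hence $|\{g>t\}\cap Q|>\eta|Q|$ for some $t$ and $Q$.

If $a=n$, we dilate so that $t=s=1$. If $a>n$, then $t\ge t_0$ and $\eta s^{n-a}=\eta t^rs^n\le\|g\|_r^r$, so $t\asymp s\asymp1$. Let $z\in\Ga$ correspond to the centre of $Q'$.

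\emph{Step 2: a local bound.} Flatten $\Om$ and reflect $g$ evenly. By \eqref{super} and $q>p$, the truncation $\bar g=\min\{g,1\}$ is a weak supersolution on $\R^n$ of an equation
\[
-\dv\mathbf a(x,\na\bar g)+C\bar g^{p-1}=0,\qquad |\mathbf a(x,\xi)|\le C|\xi|^{p-1},\quad\mathbf a(x,\xi)\cdot\xi\ge c|\xi|^p.
\]
Trudinger's weak Harnack inequality \cite[Theorem 1.2]{Tr} states that, on a cube of bounded size, the infimum of such a nonnegative supersolution is at least $c$ times its $L^{c}$ average over the doubled cube. By Step 1, $g\ge c$ on $\Om\cap\{\|x-z\|\le2\}$.

\emph{Step 3: a barrier.} Let $v=\eta\|x-z\|^{-\beta}$, with $\eta>0$ so small that $v\le g$ for $1\le\|x-z\|\le2$ and $\eta^{q-1}\le\kappa_1(\eta\beta)^{p-1}$. The field
\[
\na\Phi(\na v)=-(\eta\beta)^{p-1}\|x-z\|^{-a}(x-z)
\]
has divergence $(a-n)(\eta\beta)^{p-1}\|x-z\|^{-a}$. Its product with $\nu$ is nonnegative, because $z\cdot\nu\ge0$. Let $\psi=(v-g)_+$ on $\{\|x-z\|>1\}$, and $\psi=0$ elsewhere. By \eqref{super} and the divergence theorem,
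\[
\kappa_1\int_\Om\big(\na\Phi(\na g)-\na\Phi(\na v)\big)\cdot\na\psi\ge(a-n)\int_\Om\big(\kappa_1(\eta\beta)^{p-1}-\eta^{q-1}\big)\|x-z\|^{-a}\psi\ge0.
\]
On $\{\psi>0\}$ we have $\na\psi=\na v-\na g$. The strict convexity of $\Phi$ forces $\na\psi=0$, so $\psi=0$.
\end{proof}

\begin{proof}[Proof of the lower bound in \eqref{main}]
Letting $v\to0$ shows that $\rho\le C$. So we may assume that $\de=\de(f)$ is small, and we normalize $f$ as above, so that $\D(f)=S\de$. With $s_\pm=\|\na f_\pm\|_p^p/\|\na h\|_p^p$, we have $s_++s_-=1$ and
\[
\D(f)=\D(f_+)+\D(f_-)+\beta A\big(1-s_+^{q/p}-s_-^{q/p}\big).
\]
Changing the sign of $f$ if necessary, we get $s_-\le C\de$ and $\D(f_-)\le C\de$. By \eqref{GN} and Young's inequality, $\int_\Ga f_-^q\le\frac12\mathcal I(f_-)+Cs_-^{q/p}$. Therefore $\int_\Ga f_-^q\le C\de$.

Apply Lemma \ref{L3} to $|f|$, and then Proposition \ref{P} to $tg$, where $t=\|h\|_r/\|g\|_r\asymp1$. By \eqref{metric} and the triangle inequality in $L^2(\Ga)$,
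\[
\int_\Ga b(tf,\tilde h)\le C\int_\Ga\big(f_-^q+b(g,|f|)+b(tg,\tilde h)\big)\le C\de.
\]
As before, we may assume $\tilde h=h$. Then \eqref{DF} and \eqref{id} give $\mathcal R(tf)\le\D(tf)+C\de\le C\de$. Hence $\rho(f)\le\rho(tf,h)\le C\de$.
\end{proof}

\section{Proof of Theorem \ref{T2}}

Since $d\le1$, we may assume that $\de(f)$ is small. By Theorem \ref{T1}, invariance and \eqref{UV}, it suffices to estimate $\|\na(f-h)\|_p$ in terms of $\B=\B(f,h)$ when $\B\le1$ and $\|\na f\|_p\asymp1$. Let $\mathfrak b$ be the integrand of $\B$. The norm is now arbitrary again.

\medskip
\emph{The estimate in (i).} Let $W=\|\cdot\|^{p'}$. For $y\in\R^n$ put $\sigma^y=-\beta^{p-1}\|\hat x\|^{-a}(\hat x+y)$, so that $\sigma^0=\sigma_h$. The Legendre transform of $\Phi$ is $\Phi^*=W/p'$. Apply Fenchel's inequality to the pairs $(\na f,\sigma^y)$ and $(\na h,\sigma^{-y})$, and recall that it is an equality for $(\na h,\sigma^0)$. This gives
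\[
(\sigma^y-\sigma^0)\cdot\na(f-h)\le\mathfrak b+\Phi^*(\sigma^y)+\Phi^*(\sigma^{-y})-2\Phi^*(\sigma^0).
\]
The right side is even in $y$. Therefore
\begin{equation}\label{second}
\|\hat x\|^{-a}|y\cdot\na(f-h)|\le C\mathfrak b+C\|\hat x\|^{-ap'}\big(W(\hat x+y)+W(\hat x-y)-2W(\hat x)\big).
\end{equation}
Let $0<\tau\le1$ and $y=\tau Re_i$, where $e_i$ is a coordinate vector. The function $W$ is convex, and $CR^{p'-1}$-Lipschitz on $[-3R,3R]^n$. Integrating along lines parallel to $e_i$, we see that the second difference in \eqref{second} has integral at most $C\tau^2R^{n+p'}$ over $[-2R,2R]^n$.

Now integrate \eqref{second} over $\Om\cap\{R\le|\hat x|<2R\}$, and sum over $i$ and over $R=2^jc_0$, $j\ge0$. Since $n+p'-ap'=n-m<0$ and $|\na h|^{p-1}\asymp|\hat x|^{1-a}$, we find
\[
\tau\int_\Om|\na h|^{p-1}|\na(f-h)|\le C(\B+\tau^2).
\]
Distinguishing the cases where $|\na f|/|\na h|$ is large and where it is bounded, we also have
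\[
|\na(f-h)|^p\le C\mathfrak b+C|\na h|^{p-1}|\na(f-h)|.
\]
Optimizing in $\tau$ gives $\|\na(f-h)\|_p^p\le C\sqrt\B$, as required.

\medskip
\emph{The estimate in (ii).} Let $\alpha=\max\{s,p\}$. We claim that
\begin{equation}\label{conv}
\mathfrak b\ge c\,(\|\na f\|_*+\|\na h\|_*)^{p-\alpha}\|\na(f-h)\|_*^\alpha.
\end{equation}
By homogeneity, we may assume at the given point that $\eta=\na h$ and $\sigma=\sigma_h$ have norm one, so that $\sigma\cdot\eta=1$. Write $\na f=t\xi$, with $t\ge0$ and $\|\xi\|_*=1$. Then
\[
\mathfrak b=G(t)+2t\Big(1-\sigma\cdot\frac{\xi+\eta}2\Big)\ge G(t)+2\kappa t\|\xi-\eta\|_*^s.
\]
For $t\ge2$, \eqref{conv} follows from $G(t)\ge ct^p$. For $t\le2$, it follows from $G(t)\ge c(t-1)^2$ and $\|t\xi-\eta\|_*\le|t-1|+t\|\xi-\eta\|_*$. H\"older's inequality and \eqref{conv} give $\|\na(f-h)\|_p^\alpha\le C\B$.

\medskip
\emph{Optimality in (i).} Let $\Om=\R^n_+$ and $\|x\|=\max_il_i\cdot x$, where the $l_i$ are the vertices of the dual unit ball. The cone over a facet of the unit ball cannot contain an open half space. So there is a point of $\Om+e$ at which exactly two of the functionals attain the maximum, say $l_1$ and $l_2$. Let $\chi_0\ge0$ be a nonzero smooth function, supported near this point and positive at it. Put $l=(l_1+l_2)/2$ and
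\[
f=\max\{\|\hat x\|,\ l\cdot\hat x+\ep\chi_0(\hat x)\}^{-\beta}.
\]
The set $E=\{f\ne h\}$ has measure $\asymp\ep$. On $E$ we have
\[
l\cdot\hat x=\|\hat x\|+O(\ep),\qquad f=h+O(\ep),\qquad \na f=-\beta\|\hat x\|^{-\beta-1}l+O(\ep).
\]
Since $\|l\|_*=1$, it follows that $\mathfrak b=O(\ep)$ on $E$. By Theorem \ref{T1}, $\de(f)\le C\ep^2$. On the other hand, the gradient of any $v\in\M$ lies a.e.\ in $\bigcup_i\R l_i$, and this closed set does not contain $l$. Hence $|\na(f-v)|\ge c$ on $E$, and $d(f)^p\ge c\ep$.

\medskip
\emph{Optimality in (ii).} The argument applies whenever $\na h$ is continuous near some $\bar x\in\Om$ and $\Phi$ is $C^2$ near $\na h(\bar x)$. Take $0\ne\chi_0\in C_c^\infty(B(0,1))$. For small $\tau,\varrho>0$ and for $j\ge1/\varrho$, put $\chi_\varrho=\chi_0((x-\bar x)/\varrho)$ and
\begin{equation}\label{test}
f=h+\tau j^{-1}\chi_\varrho\sin(jx_2).
\end{equation}
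By Theorem \ref{T1}, $\de(f)\le C\tau^2\varrho^n$.

Consider competitors $v=t\,(\|x+y\|')^{-\beta}$ with $t\in\R$, $y\in\Om$ and $\|\na v\|_p\le C$, where $\|\cdot\|'$ is any norm uniformly equivalent to the Euclidean one. On a fixed ball around $\bar x$, the factor $t(\|x+y\|')^{-\beta-1}$ is uniformly bounded and Lipschitz. The Hessian of the convex function $\|x+y\|'$ has uniformly bounded mass there. So the gradients $\na v$ are bounded in $BV$ on this ball. Consequently, uniformly in $v$,
\[
\int\pa_2(f-v)\,\chi_\varrho\cos(jx_2)\longrightarrow\frac\tau2\int\chi_\varrho^2\qquad(j\to\infty).
\]
For large $j$, H\"older's inequality gives $\|\na(f-v)\|_p\ge c\tau\varrho^{n/p}$ for all these $v$. In particular $d(f)\ge c\tau\varrho^{n/p}$. Letting $\tau\to0$ rules out exponents below $2$, and letting $\varrho\to0$ rules out exponents below $p$. \qed

\section{Stability of the affine inequalities: proof of Theorem \ref{T3}}

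We first recall some convex geometry. Let $\omega_k$ be the volume of the Euclidean unit ball of $\R^k$. For a symmetric convex body $B\subset\R^k$, put $\psi(u)=\|u\|_B^{-k-p}$ on $S^{k-1}$. Let $K$ be the convex body whose support function $h_K$ is given by
\[
h_K(\xi)^p=\mathcal C\psi(\xi):=\alpha_p^{-1}\int|\xi\cdot u|^p\psi(u)\,du.
\]
Then $K$ is a dilate of the $L_p$ centroid body $\Ga_pB$, and
\[
\Lambda(B):=\frac{|\Ga_pB|}{|B|}=\frac{|K|}{\omega_k}\Big(\frac{|B|}{\omega_k}\Big)^{-(k+p)/p}
\]
is invariant under linear maps. The $L_p$ Busemann--Petty centroid inequality of Lutwak, Yang and Zhang \cite{LYZ} states that $\Lambda(B)\ge1$, with equality exactly for ellipsoids. We need a quadratic version of it near the ball. Spherical harmonics are used for related purposes in \cite{FLZ,FLY,Reu}.

\begin{lemma}\label{L4}
Let $k\ge2$ and $p>1$. If $\Lambda(B)-1$ is small enough, then $B$ has a linear image for which
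\[
\int\psi\,du=1,\qquad|\psi-1|\le\frac12,\qquad\int(\psi-1)^2du\le C(\Lambda(B)-1).
\]
\end{lemma}

\begin{proof}
Choose a volume preserving linear image that minimizes $\int_B|x|^p$, and dilate it so that $\int\psi=1$. The first variation shows that $\int u\otimes u\,\psi\,du$ is a multiple of the identity. So $\vartheta=\psi-1$ contains only spherical harmonics of degrees $j=4,6,\dots$. Comparison with John's position shows that the bodies so normalized form a compact family. The only ellipsoid in this family is the unit ball. Hence $\eta=\|\vartheta\|_\infty$ tends to zero as $\Lambda(B)\to1$.

Let $w=\mathcal C\vartheta$, so that $h_K=(1+w)^{1/p}$ on the sphere and $\int w=0$. The kernel $|\xi\cdot u|^{p-2}$ is integrable in each variable. Therefore $\|w\|_{C^2}\le C\eta$ and $\|w\|_{W^{2,2}}\le C\|\vartheta\|_2$. We expand the formulas
\[
\frac{|K|}{\omega_k}=\int h_K\det(\na^2h_K+h_KI)\,du,\qquad\frac{|B|}{\omega_k}=\int\psi^{k/(k+p)}du,
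\]
using $\int((\Delta w)^2-|\na^2w|^2)=(k-2)\int|\na w|^2$. Up to errors $O(\eta\|\vartheta\|_2^2)$, we get
\[
\frac{|K|}{\omega_k}=1-\frac k{2p^2}\int\big(|\na w|^2+(p-k)w^2\big),\qquad
\Big(\frac{|B|}{\omega_k}\Big)^{-\frac{k+p}p}=1+\frac k{2(k+p)}\int\vartheta^2.
\]
By the Funk--Hecke formula (see \cite{Ru}), $\mathcal C$ multiplies harmonics of even degree $j$ by $\lam_j$, where $\lam_0=1$ and $\lam_{j+2}=\frac{p-j}{p+k+j}\lam_j$. Put $\mu_j=j(j+k-2)+p-k$, and let $\vartheta_j$ be the component of $\vartheta$ of degree $j$. Then
\[
\Lambda(B)-1=\frac k2\sum_{j=4,6,\dots}\Big(\frac1{k+p}-\frac{\mu_j\lam_j^2}{p^2}\Big)\|\vartheta_j\|_2^2+O(\eta\|\vartheta\|_2^2).
\]
We have $\mu_2\lam_2^2=p^2/(k+p)$. It therefore suffices to show that $\mu_{j+2}(p-j)^2<\mu_j(p+k+j)^2$ for $j\ge2$. Since $\mu_{j+2}-\mu_j=2(2j+k)$, this is equivalent to $2(p-j)^2<(2p+k)\mu_j$. The latter holds because $\mu_j\ge(j-1)^2+p$ and $|p-j|\le\max\{p,j-1\}$.
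\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $L(x_1,x')=(tx_1,x_1u+L'x')$, with $t>0$. Replacing $f$ by $f\circ L$ multiplies $\mathcal E_p$ by $t^{-1/p}|\det L'|^{1/k-1/p}$ and $\mathcal N_p$ by $t^{1-1/p}|\det L'|^{-1/p}$. The identities
\[
\frac{1-\gamma}k=\frac1p-\frac1q,\qquad\theta\Big(\gamma-\frac1p\Big)=\frac{1-\theta}q
\]
then show that $\daff(f\circ L)=\daff(f)$. By Jensen's inequality and the arithmetic--geometric mean inequality,
\[
\mathcal A_p(f)^p\le\mathcal N_p(f)^p+\mathcal E_p(f)^p\le\int_\Om\big(|\pa_1f|^p+|\na'f|^p\big).
\]
This proves the first inequality in \eqref{aff}.

For the second, we use a shear and a dilation in $x_1$ to arrange that
\begin{equation}\label{norm}
\int_\Om|\pa_1f|^p=\mathcal N_p(f)^p=\gamma\mathcal A_p(f)^p,\qquad\mathcal E_p(f)^p=(1-\gamma)\mathcal A_p(f)^p.
\end{equation}
As in \cite{DHJM,Ng}, we apply \eqref{GN} with a norm adapted to $f$. Let $B$ be the unit ball of $\|\cdot\|_f$, let $\Lambda=\Lambda(B)$, and let $\bar K$ be the dilate of $K$ with volume $\omega_k$. By Fubini's theorem, $\int_\Om h_K(\na'f)^p=\alpha_p^{-1}|B|/\omega_k$. Equivalently,
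\[
\int_\Om h_{\bar K}(\na'f)^p=\Lambda^{-p/k}\mathcal E_p(f)^p.
\]
Consider the norm $(|x_1|^{p'}+\|x'\|_{\bar K}^{p'})^{1/p'}$, whose dual is $(|\xi_1|^p+h_{\bar K}(\xi')^p)^{1/p}$. The constant $D$ depends on the norm only through $A$, and here $A$ depends only on $|\bar K|$. So $D$ is the same as for $\|\cdot\|_0$. Thus \eqref{GN} and \eqref{norm} give
\[
1-\daff(f)\le\big(\gamma+(1-\gamma)\Lambda^{-p/k}\big)^{\theta q/p}.
\]
In particular $\daff(f)\ge0$. Since $\de_0\le1$, we may assume that $\daff(f)$ is small, and then $\Lambda-1\le C\daff(f)$.

The normalization \eqref{norm} is preserved when $f$ is multiplied by a constant or composed with a volume preserving linear map of $x'$. So we may assume that $B$ satisfies the conclusion of Lemma \ref{L4}. Since $\int\psi=1$, Taylor's formula gives
\[
\frac{\int_\Om|\na'f|^p}{\mathcal E_p(f)^p}=\Big(\int\psi^{-\frac p{k+p}}\Big)\Big(\int\psi^{\frac k{k+p}}\Big)^{p/k}\le1+C\int(\psi-1)^2\le1+C\daff(f).
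\]
By \eqref{norm}, $\int_\Om(|\pa_1f|^p+|\na'f|^p)\le(1+C\daff(f))\mathcal A_p(f)^p$. Hence $\de_0(f)\le C\daff(f)$, which proves \eqref{aff}.

The dual norm of $\|\cdot\|_0$ is isometric to a subspace of $L^p$. By Hanner's theorem \cite{Ha}, it satisfies the hypothesis of Theorem \ref{T2}(ii) with $s=\max\{2,p\}$. The two consequences of \eqref{aff} now follow from Theorems \ref{T1} and \ref{T2}.

To prove optimality, take $f$ as in \eqref{test}, for the norm $\|\cdot\|_0$ and a point $\bar x$ with $\bar x'\ne0$. Then $\daff(f)\le\de_0(f)\le C\tau^2\varrho^n$. For $f$ and for every element of $\M$, the $L^p$ norms of the derivatives in all unit directions are comparable. If $d_0(f\circ L)$ is below a small fixed constant, the same holds for $f\circ L$. Then, after a dilation, both $L$ and $L^{-1}$ are bounded. So the relevant functions $v\circ L^{-1}$, $v\in\M$, are among the competitors considered after \eqref{test}. Therefore $\inf_Ld_0(f\circ L)\ge c\tau\varrho^{n/p}$ for large $j$, and we conclude as in Section 3.
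\end{proof}

We close by noting two limits of these results. The constants are not computed. Also, for norms other than the Euclidean one, $\|\cdot\|_0$ and the polyhedral ones, we do not identify the best exponent for $d$. Theorem \ref{T1} reduces that question to a comparison of $\rho$ with $d$, and Theorem \ref{T2} shows that the answer is at most $2p$.

\end{document}
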